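\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thmannounce}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Einf}{\mathbb{E}_\infty}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\BGL}{\mathrm{BGL}}
\newcommand{\LG}{\mathrm{LG}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\pic}{\mathfrak{pic}}
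\newcommand{\Picgr}{\mathrm{Pic}^{\mathrm{gr}}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Tate}{\mathrm{Tate}}
\newcommand{\Tateor}[1]{\mathrm{Tate}^{(#1)}_{\mathrm{or}}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\Free}{\mathrm{Free}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fib}{\mathrm{Fib}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\et}{\mathrm{et}}

\title{Determinant maps for Tate objects over $\Einf$-rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the determinant map for $n$-Tate objects extends to connective $\Einf$-rings. It extends to $m$-truncated algebras over a base $k$ if and only if every prime $p\le (m+3)/2$ is invertible in $k$. For each finite $m$, a fixed tensor power of it extends over every base. In characteristic $p$ we find the least such power up to a factor of $p$, and for additive determinants in characteristic $2$ we find it exactly. Without truncation, no non-zero power extends unless $k$ is rational. We also show that vector bundles of rank $r$ have a determinant on all connective $\Einf$-algebras over $k$ exactly when $r!$ is invertible in $k$.
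\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $k$ be a commutative ring. The automorphism group of the Tate module $k((t))$ has a canonical central extension by $\GL_1$, which comes from a gerbe attached to every Tate module (see \cite{Dr} and \cite{Sa}). Building on \cite{STV}, \cite{BGW} and \cite{Hen}, Heleodoro \cite{Hel} deloops the determinant of perfect complexes over simplicial commutative $k$-algebras. The outcome is a determinant $\sD^{(n)}$ for $n$-Tate objects, with values in the $n$-fold delooping $\B^n\Picgr$ of the stack of graded line bundles.

The K-theory in this construction makes sense for all connective $\Einf$-rings. At the end of \cite[\S 3.2]{Hel} it is left open whether the determinant does. We address two questions:
\begin{enumerate}
\item[1)] over which bases, and through which homotopical degree, does $\sD^{(n)}$ extend to $\Einf$-rings?
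\item[2)] where it does not extend, which of its tensor powers do?
\end{enumerate}

Fix a connective $\Einf$-ring $k$, an integer $n\ge0$ and $0\le m\le\infty$. A \emph{determinant of level $\ell$} is a map
\[
\Tateor{n}\longrightarrow \B^n\Picgr
\]
of prestacks on $m$-truncated connective $\Einf$-$k$-algebras whose restriction to discrete algebras is the $\ell$th tensor power of $\sD^{(n)}$. It is \emph{additive} if it is symmetric monoidal for the direct sum of Tate objects. The source is the prestack of perfect complexes for $n=0$ and of all Tate objects for $n=1$. For $n\ge2$ it parametrizes $n$-Tate objects whose index is locally lifted to connective K-theory (see Definition \ref{defn:oriented} and Remark \ref{rem:oriented}).

Our main result is the following. Its conditions do not depend on $n$.

\begin{thmannounce}[See \S\ref{subsec:higher}]\label{thm:main}
Let $k$ be a connective $\Einf$-ring and $n\ge 0$.
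\begin{enumerate}
\item[(i)] A determinant of level $1$ exists if and only if every prime $p$ with $2p-3\le m$ is invertible in $\pi_0k$. It can then be chosen additive.
\item[(ii)] For $m<\infty$ there is an integer $N(m)\ge1$, independent of $k$ and $n$, such that an additive determinant of level $N(m)$ exists. One can take $N(1)=2$ and $N(2)=4$.
\item[(iii)] For $m=\infty$, a determinant of some non-zero level exists if and only if $\pi_0k$ is a $\bQ$-algebra.
\end{enumerate}
\end{thmannounce}

The existence statement in (i) is soft, because in that range the free $\Einf$-algebras are polynomial rings. The content of (i) is that the range is optimal over every base. Part (ii) produces determinants beyond that range, over the sphere spectrum and over $\bZ$.

The second theorem measures how the level must grow with $m$. Put $c=1$ if $p=2$ and $c=2$ if $p$ is odd.

\begin{thmannounce}[See \S\ref{subsec:higher}]\label{thm:levels}
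Let $p$ be a prime, and let $\ell\neq0$ have $p$-adic valuation $j$.
\begin{enumerate}
\item[(i)] If $k$ is an $\Einf$-$\bF_p$-algebra and $m<(2p-3)p^j$, then an additive determinant of level $\ell$ exists.
\item[(ii)] Suppose that $p$ is not invertible in $\pi_0k$. If a determinant of level $\ell$ exists, then $m<cp^{j+1}$. If an additive one exists, then $m<c(p-1)p^j$.
\end{enumerate}
In particular, over a non-zero $\bF_2$-algebra an additive determinant of level $\ell$ exists if and only if $m<2^j$.
\end{thmannounce}

The obstructions already appear for vector bundles of rank $p$. This gives a statement of independent interest.

\begin{thmannounce}[See \S\ref{subsec:rank}]\label{thm:rank}
The determinant of vector bundles of rank $r$ extends to $m$-truncated connective $\Einf$-$k$-algebras if and only if every prime $p\le\min(r,(m+3)/2)$ is invertible in $\pi_0k$. Some non-zero power of it extends to all connective $\Einf$-$k$-algebras if and only if $r!$ is invertible in $\pi_0k$.
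\end{thmannounce}

They also appear on the automorphism group of a single Tate object.

\begin{thmannounce}[See \S\ref{subsec:central}]\label{thm:central}
Let $\LG$ be the group prestack of automorphisms of $k((t))$. Theorems \ref{thm:main} and \ref{thm:levels}, without the assertions about additivity, remain true when determinants of level $\ell$ are replaced by graded central extensions of $\LG$ of level $\ell$.
\end{thmannounce}

The previously known obstructions concern particular ring spectra. Waldhausen \cite[3.7]{Wa} showed that $\BGL_1(\bS)\to K(\bS)$ has no retraction. Ausoni, Dundas and Rognes \cite{ADR} proved the analogue for $ku$. Devalapurkar \cite[Appendix A]{Dev} obstructs lifts of $\det:\GL_2\to\mathbb{G}_{\mathrm m}$ to the sphere and to $ku$. Over $\bQ$ the determinant exists by \cite{STV}; see also \cite[\S4]{AR}. These results do not decide the case of algebras over $\bZ$ or $\bF_p$.

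We borrow two ideas. The first is the truncated logarithm of Mathew--Stojanoska \cite{MS} and Heard--Mathew--Stojanoska \cite{HMS}, which is used for Theorem \ref{thm:levels}(i). The proof of \cite[Lemma 7.6]{HMS}, on the units of an $\Einf$-$\bF_p$-algebra, is also close in spirit to our use of $p$th powers. The second is Quillen's vanishing argument \cite[\S 11]{Qu} for the cohomology of groups over large finite fields. We use it to show that any determinant must ignore the cyclic permutation of $L^{\oplus p}$, for $L$ a line bundle. On the other hand, Dyer--Lashof operations detect the cyclic permutation of $L^{\otimes p}$.

We do not find the least level in every case. Over a non-zero $\bF_p$-algebra with $p$ odd, the least additive level is determined by Theorems \ref{thm:main} and \ref{thm:levels} unless $(2p-3)p^j\le m<(2p-2)p^j$ for some $j\ge1$. In that case it is $p^j$ or $p^{j+1}$. Over $\bZ$ or $\bS$ we do not claim that $N(m)$ is optimal for $m\ge3$.

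Section 1 compares the units of a connective $\Einf$-ring with those of the simplicial commutative ring it generates. Section 2 studies line bundles on classifying prestacks in characteristic $p$. Section 3 contains the construction and the obstructions for perfect complexes, and Section 4 carries both over to Tate objects. The appendix proves the form of the truncated logarithm that we need.

\subsection*{Conventions}
\begin{itemize}
\item Categories are $\infty$-categories as in \cite{HTT}. A ring is a connective $\Einf$-ring, and a discrete ring is an ordinary commutative ring.
\item $\CAlg_k^{\le m}$ is the category of connective $\Einf$-$k$-algebras with $\pi_i=0$ for $i>m$. An \emph{$m$-prestack} is a functor from $\CAlg_k^{\le m}$ to spaces. Its \emph{classical restriction} is its restriction to $\CAlg_k^{\le0}$.
\item $(-)^{\et}$ is \'etale sheafification. Its value at $R$ depends only on the values at \'etale $R$-algebras, so it is compatible with changing $k$ or $m$.
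\item $K$ is connective K-theory and $\bK$ is non-connective K-theory.
\item When a prime $p$ is fixed, $a=2p-3$ and $c$ is as above.
\end{itemize}

\section{Preliminaries on units}

In this section we show that a suitable power of every line bundle on the simplicial commutative ring generated by $R$ descends naturally to $R$, provided that $R$ is truncated.

\subsection{Set up and definitions}

Let $\pic(R)$ be the connective spectrum of invertible $R$-modules, and let $\Picgr(R)=\Omega^\infty\pic(R)$. The prestack $\Picgr$ is an \'etale sheaf, and $\tau_{\ge1}\pic(R)=\Sigma\gl_1(R)$. Since $R$ is connective, base change to $\pi_0R$ is a bijection on isomorphism classes of invertible modules (see \cite[Theorem 2.4.4]{MS} and \cite[\S2.9.5]{SAG}). Hence
\begin{equation}\label{eq:pic}
\tau_{\le1}\pic(R)\simeq\pic(\pi_0R),\qquad \pi_{t+1}\pic(R)\cong\pi_tR\quad(t\ge1).
\end{equation}

We recall some classical facts about $QS^0=\Omega^\infty\bS$. Fix a prime $p$ and let $\sH=H_*(Q_0S^0;\bF_p)$. For $i\ge1$, take the image of the standard generator of $H_i(\B C_p;\bF_p)$ under $\B C_p\to\B\Sigma_p\to Q_pS^0$. Let $q_i\in\sH_i$ be its translate to the zero component.

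\begin{thm}[{\cite[Part I, \S\S4--5]{CLM}, \cite{Na}}]\label{thm:QS}
\hfill
\begin{enumerate}
\item[(i)] $\sH_i=0$ for $0<i<a$, and $\sH_a$ is one-dimensional, spanned by $q_a$.
\item[(ii)] The class $q_{c(p-1)}$ is a polynomial generator of $\sH$. In particular it is not nilpotent.
\item[(iii)] The maps $H_*(\Sigma_w;\bF_p)\to\sH$ are injective. For fixed $i$, the group $H_i(\Sigma_w;\bZ)$ is independent of $w$ for $w$ large.
\end{enumerate}
\end{thm}

\subsection{Comparison with simplicial commutative rings}

Let $\Lambda$ be $\bF_p$, or the localization of $\bS$ at a set of primes. Let $\Free_\Lambda$ be the category of free $\Einf$-$\Lambda$-algebras on finitely many generators of degree $0$. It freely generates the category of connective $\Lambda$-algebras under sifted colimits \cite[\S7.1.4]{HA}. So a functor on connective $\Lambda$-algebras that preserves sifted colimits is left Kan extended from $\Free_\Lambda$ \cite[Proposition 5.5.8.15]{HTT}.

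The forgetful functor from simplicial commutative $\pi_0\Lambda$-algebras to connective $\Lambda$-algebras is compatible with passing to underlying spaces. It therefore preserves limits and sifted colimits, and has a left adjoint $R\mapsto R^{\an}$. For $A\in\Free_\Lambda$ the unit $A\to A^{\an}$ is the map from $A$ to the polynomial ring $\pi_0A$. Define
\[
I(R)=\Fib(R\to R^{\an}),\qquad U(R)=\Fib(\gl_1(R)\to\gl_1(R^{\an})).
\]

\begin{lem}\label{lem:U}
The functor $U$ is left Kan extended from $\Free_\Lambda$, where it equals $\tau_{\ge1}\gl_1$. There is a natural cofiber sequence
\[
\Sigma U(R)\to\pic(R)\to\pic(R^{\an}).
\]
\end{lem}

\begin{proof}
The functor $I$ preserves sifted colimits and equals $\tau_{\ge1}$ on $\Free_\Lambda$. So $I(R)$ is $1$-connective for every $R$. In particular $\pi_0R\cong\pi_0R^{\an}$, and $\pi_1R\to\pi_1R^{\an}$ is onto. It follows that $U(R)$ is $1$-connective, and that adding $1$ gives a natural equivalence $\Omega^\infty I(R)\simeq\Omega^\infty U(R)$.

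On connective spectra, $\Omega^\infty$ is conservative and preserves sifted colimits \cite[Proposition 1.4.3.9]{HA}. Thus $U$ preserves sifted colimits, which gives the first claim. The second holds because $\pic(R)\to\pic(R^{\an})$ is bijective on $\pi_0$, by \eqref{eq:pic}.
\end{proof}

\begin{defn}
An integer $\ell$ is \emph{$m$-admissible} for $\Lambda$ if multiplication by $\ell$ on $\tau_{\le m}U$ is null in the category of functors $\Free_\Lambda\to\Sp$.
\end{defn}

Multiples of $m$-admissible integers are $m$-admissible.

\begin{prop}\label{prop:sigma}
Let $\ell$ be $m$-admissible for $\Lambda$. Then there is a map of spectra
\[
\sigma:\pic(R^{\an})\to\pic(R),
\]
natural in $R\in\CAlg_\Lambda^{\le m}$, whose composite with $\pic(R)\to\pic(R^{\an})$ is multiplication by $\ell$.
\end{prop}

\begin{proof}
The transformation $U\xrightarrow{\ell}U\to\tau_{\le m}U$ is null on $\Free_\Lambda$. Its source is a left Kan extension, so it is null on all connective $\Lambda$-algebras.

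If $R$ is $m$-truncated then $\pic(R)$ is $(m+1)$-truncated. Hence the map $\Sigma U(R)\to\pic(R)$ factors naturally through $\Sigma\tau_{\le m}U(R)$, and $\ell$ times this map is naturally null. By Lemma \ref{lem:U}, multiplication by $\ell$ on $\pic(R)$ extends over the cofiber $\pic(R^{\an})$.
\end{proof}

\subsection{Application: admissible integers}

For $i\ge1$, let $e_i$ be the least common multiple of the exponents of the stable homotopy groups
\begin{equation}\label{eq:groups}
\pi_i\bigl(\Sigma^\infty_+\B(\Sigma_{w_1}\times\cdots\times\Sigma_{w_d})\bigr),\qquad d\ge0,\quad w_1,\dots,w_d\ge0 .
\end{equation}

\begin{lem}\label{lem:exponent}
The number $e_i$ is finite, and each of its prime factors $p$ satisfies $2p-3\le i$.
\end{lem}

\begin{proof}
By Theorem \ref{thm:QS}(iii), for each $u\ge1$ only finitely many finite groups occur as $H_u(\Sigma_w;\bZ)$. By parts (i) and (iii) of that theorem, they have no $p$-torsion when $u<2p-3$. Let $h$ be the least common multiple of their exponents for $1\le u\le i$. By the K\"unneth formula, $h$ kills $H_i(G;\bZ)$ for every product $G$ of symmetric groups.

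The Atiyah--Hirzebruch spectral sequence now shows that \eqref{eq:groups} is killed by $h\prod_{v=1}^i|\pi_v\bS|$. Finally, by Serre's theorem $\pi_v\bS$ is finite for $v\geq 1$, with no $p$-torsion for $v<2p-3$.
\end{proof}

For finite $m$, put $N(m)=e_1\cdots e_m$.

\begin{example}\label{ex:small}
We have $e_1=e_2=2$, so $N(1)=2$ and $N(2)=4$. Indeed, for $w\ge2$ the sign retraction gives
\[
\Sigma^\infty_+\B\Sigma_w\simeq\bS\oplus\Sigma^\infty\B\Sigma_2\oplus Y_w .
\]
Here $Y_w$ is $2$-connective and $\pi_2Y_w=H_2(\Sigma_w;\bZ)$ is $0$ or $\bZ/2$. The groups $\pi_1$ and $\pi_2$ of $\bS$ and of $\Sigma^\infty\B\Sigma_2$ are all $\bZ/2$, and so is $\pi_2$ of $(\Sigma^\infty\B\Sigma_2)^{\otimes2}$. No other summand of a tensor product contributes in degrees $1$ and $2$.
\end{example}

\begin{prop}\label{prop:admissible}
\hfill
\begin{enumerate}
\item[(i)] For $m<\infty$, the integer $N(m)$ is $m$-admissible for $\bS$.
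\item[(ii)] For $m\le\infty$, the integer $1$ is $m$-admissible for the localization of $\bS$ that inverts all primes $p$ with $2p-3\le m$.
\item[(iii)] If $m<ap^j$, then $p^j$ is $m$-admissible for $\bF_p$.
\end{enumerate}
\end{prop}

\begin{proof}
We use the following observation. In a fiber sequence $X'\to X\to X''$ in a stable category, if $e'$ is null on $X'$ and $e''$ is null on $X''$, then $e'e''$ is null on $X$. The free algebra on $d$ generators is
\[
A=\bigoplus_{w_1,\dots,w_d}\Lambda\otimes\Sigma^\infty_+\B(\Sigma_{w_1}\times\cdots\times\Sigma_{w_d}),
\]
and $\pi_iU(A)=\pi_iA$ for $i\ge1$.

(i) The $i$th Postnikov layer of $U$ is a shift of the functor of abelian groups $\pi_iU$, which is killed by $e_i$. The heart of the pointwise t-structure on functors is a full subcategory, so $e_i$ is null on this layer. Apply the observation to the Postnikov tower.

(ii) By Lemma \ref{lem:exponent}, $\tau_{\le m}U=0$ on $\Free_\Lambda$.

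(iii) By Theorem \ref{thm:QS}, $U$ is $a$-connective on $\Free_{\bF_p}$. Hence $\tau_{<ap^j}U$ has a filtration with the $j$ graded pieces $\tau_{<pt}\tau_{\ge t}\gl_1(A)$, for $t=a,ap,\dots,ap^{j-1}$. Adding $1$ identifies $\Omega^\infty\tau_{\ge t}A$ with $\Omega^\infty\tau_{\ge t}\gl_1(A)$. By Lemma \ref{lem:log}, each piece is therefore naturally equivalent, as a spectrum, to $\tau_{<pt}\tau_{\ge t}A$.

The latter is a functor to $\bF_p$-modules, so $p$ is naturally null on it. Thus $p^j$ is null on $\tau_{<ap^j}U$, and hence on its truncation $\tau_{\le m}U$.
\end{proof}

\section{Preliminaries on classifying prestacks}

In this section $F$ is an algebraically closed field of characteristic $p$, the number $m$ is finite, and all prestacks are $m$-prestacks over $F$. A \emph{line bundle} on $\sX$ is a map $\sX\to\Picgr$. We write $\BGL_r(R)$ for the space of $R$-modules equivalent to $R^{\oplus r}$; it is not sheafified. Spaces are regarded as constant prestacks.

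\subsection{Line bundles on classifying prestacks}

Let $\sX$ be a small colimit of corepresentable functors, and let $E$ be a functor from $\CAlg_F^{\le m}$ to spectra. We write $\Gamma(\sX,E)$ for the spectrum of maps $\Sigma^\infty_+\sX\to E$. Regarding $R\mapsto\pi_tR$ as a functor to Eilenberg--Mac Lane spectra, we put
\[
H^s(\sX,\pi_t)=\pi_{-s}\Gamma(\sX,\pi_t).
\]
An action of a finite group $G$ on $\sX$ gives a first quadrant spectral sequence
\begin{equation}\label{eq:ss}
H^i(G;H^s(\sX,\pi_t))\Longrightarrow H^{i+s}(\sX_{hG},\pi_t).
\end{equation}

\begin{lem}\label{lem:rigid}
Suppose that $H^{t+1}(\sX,\pi_t)=0$ for $1\le t\le m$. Then two line bundles on $\sX$ are isomorphic if their classical restrictions are.
\end{lem}

\begin{proof}
The functor $\pi_0$ is left adjoint to the inclusion of discrete algebras. So $\pi_0\Gamma(\sX,\pic\circ\pi_0)$ is the group of line bundles on the classical restriction of $\sX$. By \eqref{eq:pic}, the fiber of $\pic\to\pic\circ\pi_0$ has a finite filtration with layers $\Sigma^{t+1}\pi_t$, for $1\le t\le m$. By hypothesis $\pi_0\Gamma(\sX,-)$ vanishes on each layer, and hence on the fiber.
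\end{proof}

Write $F[Y]=F\otimes\Sigma^\infty_+Y$. The functor $F[\Omega^\infty-]$ on connective spectra is left adjoint to $\gl_1$. So the prestack $\GL_1$ is corepresented by $\tau_{\le m}F[QS^0]$, and its group law is induced by the diagonal of $QS^0$.

\begin{lem}\label{lem:torus}
Let $r\ge1$ and $1\le t\le m$.
\begin{enumerate}
\item[(i)] $H^s((\BGL_1)^r,\pi_t)=0$ for $s>t$.
\item[(ii)] If $t\le a$, then $H^s((\BGL_1)^r,\pi_t)=0$ unless $(s,t)=(1,a)$. In that case it is the permutation representation $F^r$ of $\Sigma_r$.
\end{enumerate}
\end{lem}

\begin{proof}
The prestack $(\BGL_1)^r$ is the geometric realization of the bar construction on $\GL_1^r$. Hence the group in question is the degree $t$ part of $\mathrm{Cotor}^s_D(F,F)$, where $D$ is the coalgebra $H_*((QS^0)^r;F)$ and the comodule $F$ is given by the base point.

The coalgebra $D$ is the direct sum of the homologies of the components. So we may replace it by the summand $D'=\sH^{\otimes r}\otimes F$ containing the base point. The normalized cobar complex of $D'$ has $s$th term $(D'_{>0})^{\otimes s}$. By Theorem \ref{thm:QS}(i) this vanishes in degrees below $sa$, which proves (i). In degrees $1\le t\le a$ the only non-zero term is $D'_a=(\sH_a\otimes F)^{\oplus r}$, with $s=1$, which proves (ii).
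\end{proof}

The next lemma is Quillen's argument \cite[\S11]{Qu}, applied to the affine group.

\begin{lem}\label{lem:group}
For every $M$ there are a finite group $G\supset C_p$ and a $p$-dimensional representation $W$ of $G$ over $F$ such that:
\begin{enumerate}
\item[(i)] $W|_{C_p}$ is the regular representation $F[C_p]$;
\item[(ii)] $H^i(G;F)=0$ for $1\le i\le M$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $d$ with $d(p-1)>M$, and let $E\subset F$ be the field with $p^d$ elements. Let $G=E\rtimes E^\times$ act on the affine line, and let $W$ be the space of polynomials over $F$ of degree less than $p$. Take $C_p=\bF_p\subset E$. Evaluation at the points of $\bF_p$ proves (i).

We have $H^*(G;F)=H^*(E;F)^{E^\times}$. The ring $H^*(E;F)$ is generated by classes of degrees $1$ and $2$ on which $E^\times$ acts through the characters $y\mapsto y^{-p^b}$, for $0\le b<d$. An invariant monomial of degree $i\ge1$ thus gives a non-empty sum of at most $i$ powers of $p$ that is divisible by $p^d-1$.

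Replace $p$ copies of $p^b$ by one copy of $p^{b+1}$, reading $b$ modulo $d$, for as long as possible. This shortens the sum and preserves its class modulo $p^d-1$. It ends with a non-zero sum $\sum_{b<d}n_bp^b$ in which $0\le n_b\le p-1$. Divisibility by $p^d-1$ forces every $n_b$ to equal $p-1$. So $i\ge d(p-1)$.
\end{proof}

\subsection{Computation: the cyclic power of a line bundle}

For $R\in\CAlg_F^{\le m}$, the K\"unneth map gives an isomorphism of commutative $F$-algebras
\begin{equation}\label{eq:kunneth}
R^0(\B C_p)\cong\bigoplus_{i=0}^mH^i(C_p;F)\otimes_F\pi_iR .
\end{equation}
Let $w_i\in H^i(C_p;F)$ be dual to the standard generator in homology. The class $w_i$ is not nilpotent if $c$ divides $i$, and $w_i^2=0$ otherwise.

A map $S^1\times\B C_p\to\Picgr(R)$ is a loop in the grouplike $\Einf$-space $\Map(\B C_p,\Picgr(R))$. It therefore has a \emph{monodromy} in $R^0(\B C_p)^\times$. The monodromy depends only on the homotopy class of the map and is multiplicative for tensor products. It equals $1$ for a map that factors through $\B C_p$. It lies in the summand $i=0$ of \eqref{eq:kunneth} for a map that factors through $S^1$.

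Let $\sN$ be the line bundle on $\BGL_1\times\B C_p$ that sends $L$ to $L^{\otimes p}$, with $C_p$ permuting the factors cyclically.

\begin{prop}\label{prop:power}
Let $\ell\ne0$ have $p$-adic valuation $j$. Suppose that $\sN^{\otimes\ell}$ is the external tensor product of a line bundle on $\BGL_1$ and a line bundle on $\B C_p$. Then $m<c(p-1)p^j$. If $j=0$, then $m<a$.
\end{prop}

\begin{proof}
Let $R=\tau_{\le m}F[QS^0]$. Let $x\in\GL_1(R)$ be the image of $1$ under the infinite loop map $QS^0\to\GL_1(R)$. Pull $\sN$ back along the loop $S^1\to\BGL_1(R)$ defined by $x$.

The cyclic $p$th power is defined for every $\Einf$-monoid, naturally, and commutes with passing to loop spaces. So the monodromy of this pullback is the cyclic $p$th power of $x$, which is the composite
\[
\B C_p\to\B\Sigma_p\to QS^0\to\GL_1(R).
\]
In terms of \eqref{eq:kunneth} it is $x^pu$, where
\[
u=1+\sum_{i=1}^m\pm\, w_i\otimes q_i .
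\]
By hypothesis $x^{p\ell}u^\ell$ lies in the summand $i=0$. Hence $u^\ell=1$. Write $\ell=p^j\ell'$.

Suppose that $j=0$. By Theorem \ref{thm:QS}(i), the component of $u^\ell$ with $i=a$ is $\pm\ell\, w_a\otimes q_a$. This is non-zero if $m\ge a$. So $m<a\le c(p-1)$.

Suppose that $j\ge1$. The $p^j$th power map is additive and kills the terms $w_i\otimes q_i$ with $c\nmid i$. Among the remaining terms, those with $i<c(p-1)$ vanish by Theorem \ref{thm:QS}(i). So the component of $u^\ell$ with $i=c(p-1)p^j$ is
\[
\pm\ell'\,w_{c(p-1)}^{p^j}\otimes q_{c(p-1)}^{p^j}.
\]
By Theorem \ref{thm:QS}(ii), this is non-zero if $m\ge c(p-1)p^j$.
\end{proof}

\section{Determinant map for perfect complexes}

In this section we prove our results for $n=0$. We write $\Perf$ for the prestack $R\mapsto\Perf(R)^\simeq$.

\subsection{Construction of the determinant}

For a discrete ring $R$, the graded determinant $V\mapsto(\bigwedge^rV)[r]$ on projective modules of rank $r$ is symmetric monoidal. It induces a natural map of spectra $\det:K(R)\to\pic(R)$; see \cite{KM} and \cite[\S12]{BS}. We use the following extension of this map.

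\begin{thm}[{\cite[\S3.2]{Hel}, after \cite{STV}}]\label{thm:simplicial}
There is a map of spectra $\det:K(A)\to\pic(A)$, natural in the simplicial commutative ring $A$, which is the graded determinant on discrete rings.
\end{thm}

\begin{thm}\label{thm:perf}
Let $\ell$ be $m$-admissible for $\Lambda$. There is a map of spectra
\[
{\det}_\ell:K(R)\to\pic(R),
\]
natural in $R\in\CAlg_\Lambda^{\le m}$, whose restriction to discrete rings is $\ell\cdot\det$.
\end{thm}

\begin{proof}
With $\sigma$ as in Proposition \ref{prop:sigma}, take the composite
\[
K(R)\to K(R^{\an})\xrightarrow{\ \det\ }\pic(R^{\an})\xrightarrow{\ \sigma\ }\pic(R).
\]
Let $R$ be discrete. Then $\sigma$ factors naturally through $\tau_{\le1}\pic(R^{\an})$, which \eqref{eq:pic} identifies with $\pic(R)$. By the defining property of $\sigma$, it is $\ell$ times base change along $R^{\an}\to\pi_0R^{\an}=R$. This is a map of simplicial commutative rings, and $R\to R^{\an}\to R$ is the identity. The claim follows from the naturality of $\det$.
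\end{proof}

\subsection{Obstructions}

Let $F$ be an algebraically closed field of characteristic $p$, and let $m$ be finite. Let $\ell\neq0$ have $p$-adic valuation $j$. Throughout this subsection we suppose given a map of $m$-prestacks over $F$
\[
\delta:\BGL_p\to\Picgr
\]
whose classical restriction is $\det^{\otimes\ell}$.

\begin{lem}\label{lem:trivial}
On $\BGL_1\times\B C_p$ there is an isomorphism of line bundles
\[
\delta(L\otimes_FF[C_p])\simeq L^{\otimes p\ell}[p\ell],
\]
where the right-hand side is pulled back from $\BGL_1$.
\end{lem}

\begin{proof}
Choose $G$ and $W$ as in Lemma \ref{lem:group}, with $M=m+1$. On $\BGL_1\times\B G$ consider the line bundles
\[
\delta(L\otimes_FW)\qquad\text{and}\qquad L^{\otimes p\ell}\otimes_F\det(W)^{\otimes\ell}.
\]
Their classical restrictions are isomorphic.

Let $1\le t\le m$, and consider the terms $H^i(G;H^s(\BGL_1,\pi_t))$ of \eqref{eq:ss} with $i+s=t+1$. If $i=0$, the coefficients vanish by Lemma \ref{lem:torus}(i). Otherwise $1\le i\le m+1$. The coefficients are $F$-vector spaces with trivial action, so the term vanishes by the choice of $G$. By Lemma \ref{lem:rigid} the two line bundles are isomorphic.

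Now restrict to $C_p$. It acts trivially on $\det(W)\simeq F[p]$, because $F^\times$ has no element of order $p$.
\end{proof}

\begin{thm}\label{thm:obstruction}
\hfill
\begin{enumerate}
\item[(i)] We have $m<cp^{j+1}$.
\item[(ii)] If $j=0$, then $m<2p-3$.
\item[(iii)] Suppose that $\delta$ is the restriction of a map of $\Einf$-monoids $\Perf\to\Picgr$ whose classical restriction is $\det^{\otimes\ell}$ as a map of prestacks. Then $m<c(p-1)p^j$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Let $R$ be the $m$-truncation of the free $\Einf$-$F$-algebra on a class $z$ of degree $c$. Then $z^i\ne0$ whenever $ci\le m$. The unit $u=1+w_c\otimes z$ of $R^0(\B C_p)$ is the monodromy of a map
\[
L:S^1\times\B C_p\to\BGL_1(R)
\]
whose restriction along $f:S^1\times\mathrm{pt}\to S^1\times\B C_p$ is trivial.

The local system $R\otimes_FF[C_p]$ on $S^1\times\B C_p$ is $f_!R$. The projection formula gives
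\[
L\otimes_FF[C_p]\simeq f_!f^*L\simeq R\otimes_FF[C_p].
\]
Apply $\delta$ to both ends. To evaluate it, pull back Lemma \ref{lem:trivial} along the two maps $S^1\times\B C_p\to\BGL_1(R)\times\B C_p$ given by $L$ and by the trivial module. We find that $L^{\otimes p\ell}$ is trivial, so $u^{p\ell}=1$.

Write $\ell=p^j\ell'$. Then
\[
u^{p\ell}=\bigl(1+w_c^{p^{j+1}}\otimes z^{p^{j+1}}\bigr)^{\ell'} .
\]
This equals $1$ only if $z^{p^{j+1}}=0$, which forces $m<cp^{j+1}$.

(ii) and (iii) Let $\sX=((\BGL_1)^p)_{hC_p}$, where $C_p$ permutes the factors cyclically. We claim that there is an isomorphism of line bundles on $\sX$
\begin{equation}\label{eq:wreath}
\delta(L_1\oplus\cdots\oplus L_p)\simeq\bigl(L_1[1]\otimes\cdots\otimes L_p[1]\bigr)^{\otimes\ell}
\end{equation}
in two situations: when $m=a$, and under the hypothesis of (iii).

Suppose that $m=a$. The classical restrictions of the two sides agree, because the graded determinant is symmetric monoidal. By Lemma \ref{lem:torus}(ii) and \eqref{eq:ss}, we have $H^{t+1}(\sX,\pi_t)=0$ for $1\le t<a$, and
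\[
H^{a+1}(\sX,\pi_a)=H^a(C_p;F^p).
\]
This group vanishes, because $a\ge1$ and $F^p$ is a free $F[C_p]$-module. So Lemma \ref{lem:rigid} gives \eqref{eq:wreath}.

Under the hypothesis of (iii), Lemmas \ref{lem:rigid} and \ref{lem:torus}(i) show that $\delta(L)\simeq L[1]^{\otimes\ell}$ on $\BGL_1$. Then \eqref{eq:wreath} follows because $\delta$ is a map of $\Einf$-monoids.

In either situation, restrict \eqref{eq:wreath} along the diagonal $\BGL_1\times\B C_p\to\sX$. The left-hand side becomes $\delta(L\otimes_FF[C_p])$, which is pulled back from $\BGL_1$ by Lemma \ref{lem:trivial}. The right-hand side becomes the tensor product of $\sN^{\otimes\ell}$ with a line bundle pulled back from $\B C_p$. So the hypothesis of Proposition \ref{prop:power} holds. This proves (iii).

For (ii), suppose that $j=0$ and $m\ge a$. Restricting $\delta$ to $a$-truncated algebras puts us in the first situation. Proposition \ref{prop:power} then gives $a<a$, a contradiction.
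\end{proof}

\subsection{Application: vector bundles of fixed rank}\label{subsec:rank}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
Suppose first that $r!$ is invertible in $\pi_0k$. For a vector bundle $V$ of rank $r$ over a $k$-algebra $R$, the module $((V[1])^{\otimes r})_{h\Sigma_r}$ is a retract of $V^{\otimes r}[r]$, and its formation commutes with base change. Over $\pi_0R$ it is $\det(V)$. So it is invertible, and it provides the extension for every $m$.

Next suppose that all primes $p\le\min(r,(m+3)/2)$ are invertible but that $r!$ is not. Then $r>(m+3)/2$, so all primes with $2p-3\le m$ are invertible. The extension is given by Theorem \ref{thm:perf} and Proposition \ref{prop:admissible}(ii).

Conversely, let $p\le r$ be a prime that is not invertible in $\pi_0k$, and suppose that $\det^{\otimes\ell}$ extends for some $\ell\ne0$. There is a map from $k$ to an algebraically closed field $F$ of characteristic $p$. Restrict the extension to $F$-algebras, compose with $V\mapsto V\oplus\sO^{\oplus(r-p)}$, and shift by $-(r-p)\ell$. For every finite $m'\le m$, this gives a map $\delta$ of $m'$-prestacks as in the previous subsection. Theorem \ref{thm:obstruction}(i) shows that $m$ is finite. If $\ell=1$, Theorem \ref{thm:obstruction}(ii) shows that $p>(m+3)/2$.
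\end{proof}

\section{Higher determinant maps}

We now pass to Tate objects. The construction is a delooping of Theorem \ref{thm:perf}. For the obstructions we go in the opposite direction, and recover a determinant of perfect complexes from the action of the variables $t_i$ on $V((t_1))\cdots((t_n))$.

\subsection{Recollection on Tate objects}

Let $\sC$ be a small idempotent complete stable category. Then $\Tate(\sC)$ is the smallest idempotent complete stable subcategory of $\Ind\,\mathrm{Pro}(\sC)$ containing $\Ind(\sC)$ and $\mathrm{Pro}(\sC)$. We bound the size of the indexing diagrams as in \cite[\S4.1]{Hel}, so that the construction can be iterated.

\begin{thm}[{Hennion \cite[Theorem 4]{Hen}, following Saito}]\label{thm:delooping}
There is a natural equivalence $\bK(\Tate(\sC))\simeq\Sigma\bK(\sC)$. It is induced by the quotient functor
\[
\Tate(\sC)\to\Tate(\sC)/\mathrm{Pro}(\sC)\simeq\Ind(\sC)/\sC
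\]
and the boundary map of the localization sequence of $\sC\subset\Ind(\sC)$.
\end{thm}

Iterating, we obtain the \emph{index}, a natural map of $\Einf$-monoids
\[
\ind_n:\Tate^n(\sC)^\simeq\to\Omega^\infty\Sigma^n\bK(\sC).
\]
Let $\Tate^{(n)}$ be the prestack $R\mapsto\Tate^n(\Perf(R))^\simeq$. Put $\B^n\Picgr=(\Omega^\infty\Sigma^n\pic)^{\et}$. Sheafification is left exact, so $\Omega^n\B^n\Picgr=\Picgr$.

\begin{defn}\label{defn:oriented}
The prestack of \emph{oriented $n$-Tate objects} is the $\Einf$-monoid
\[
\Tateor{n}=\Tate^{(n)}\times_{(\Omega^\infty\Sigma^n\bK)^{\et}}(\Omega^\infty\Sigma^nK)^{\et}.
\]
A natural map of spectra $\phi:K\to\pic$ induces a map of $\Einf$-monoids
\begin{equation}\label{eq:deloop}
\Tateor{n}\to(\Omega^\infty\Sigma^nK)^{\et}\xrightarrow{\ \phi\ }\B^n\Picgr .
\end{equation}
For $\phi=\det$ we denote it by $\sD^{(n)}$.
\end{defn}

\begin{lem}\label{lem:oriented}
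The map $\Tateor{n}(R)\to\Tate^{(n)}(R)$ is an equivalence if $n\le1$, or if $\pi_0R$ is regular noetherian.
\end{lem}

\begin{proof}
For $n=0$ we have $\Omega^\infty K=\Omega^\infty\bK$. In general the negative K-groups of $R$ are those of $\pi_0R$ \cite[Theorem 9.53]{BGT}. If $\pi_0R$ is regular noetherian, they vanish for all \'etale $R$-algebras.

For $n=1$, the map $\Omega^\infty\Sigma K\to\Omega^\infty\Sigma\bK$ is the inclusion of a component. It is locally surjective, because every class in $K_{-1}$ vanishes \'etale locally by Drinfeld's theorem \cite[\S3]{Dr}. So it becomes an equivalence after sheafification.
\end{proof}

\begin{rem}\label{rem:oriented}
In \cite[\S4.2]{Hel} the K-theory of elementary Tate objects is identified with that of their idempotent completion. For connective K-theory this can fail in degree $0$, since $K_0(\Tate(\sC))=K_{-1}(\sC)$. Definition \ref{defn:oriented} lets us avoid that step. The obstructions below apply equally to any map on $\Tate^{(n)}$ whose restriction to oriented objects over discrete rings is a power of $\sD^{(n)}$.
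\end{rem}

\subsection{Determinant of Tate objects}\label{subsec:higher}

For a grouplike $\Einf$-monoid $E$, evaluation at the base point gives a splitting $\Map(S^1,E)\simeq E\times\Omega E$. Let $\int$ be the projection onto $\Omega E$. With $\bT^n=(S^1)^n$, iteration gives a map of $\Einf$-monoids, natural in $E$,
\[
\textstyle\int:\Map(\bT^n,E)\to\Omega^nE .
\]
It is compatible with sheafification.

\begin{prop}\label{prop:loops}
There is a natural map of $\Einf$-monoids
\[
\lambda:\Perf\to\Map(\bT^n,\Tateor{n}),\qquad V\mapsto V((t_1))\cdots((t_n)),
\]
where the $i$th circle acts by multiplication by $t_i$. On discrete rings, $\int\circ\,\sD^{(n)}\circ\lambda$ is homotopic to $\det^{\otimes\pm1}$.
\end{prop}

\begin{proof}
On small idempotent complete stable categories, the functor $\sC\mapsto\sC^\simeq$ is corepresented by $\Perf(\bS)$. So a natural map $\sC^\simeq\to E(\sC)$ is the same as a point of $E(\Perf(\bS))$. These categories form a semiadditive category. Hence, when $E$ preserves finite products, such a natural map is automatically a map of $\Einf$-monoids. All functors $E$ used below preserve finite products.

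The Tate object
\[
\bS((t))=\prod_{s\ge0}\bS t^s\oplus\bigoplus_{s<0}\bS t^s,
\]
with its shift automorphism $t$, defines a natural map $\lambda_1:\sC^\simeq\to\Map(S^1,\Tate(\sC)^\simeq)$. The composite
\[
\textstyle\int\circ\,\ind_1\circ\lambda_1:\sC^\simeq\to\Omega^\infty\bK(\sC)
\]
is classified by an element of $K_0(\bS)=\bZ$.

We compute this element with Theorem \ref{thm:delooping}. In $\Ind(\sC)/\sC$, for $\sC=\Perf(\bS)$, the automorphism $t$ is represented by the shift endomorphism of $\bigoplus_{s<0}\bS t^s$, whose fiber is $\bS$. The boundary map sends the class of an automorphism represented by an endomorphism to the class of its fiber, up to sign. So the element is $\pm1$. In other words, the composite is naturally homotopic, up to sign, to the canonical map $\sC^\simeq\to\Omega^\infty\bK(\sC)$.

Applying $\lambda_1$ successively to $\sC,\Tate(\sC),\dots,\Tate^{n-1}(\sC)$ gives
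\[
\lambda_n:\sC^\simeq\to\Map(\bT^n,\Tate^n(\sC)^\simeq).
\]
Apply the homotopy just found to $\Tate^{n-1}(\sC)$, and integrate over the last circle first. This gives $\int\circ\,\ind_n\circ\lambda_n\simeq\pm\int\circ\,\ind_{n-1}\circ\lambda_{n-1}$. By induction, the left-hand side is the canonical map up to sign.

Finally, $\ind_n\circ\lambda_n$ is classified by a point of $\Map(\bT^n,\Omega^\infty\Sigma^n\bK(\bS))$, and $\bK(\bS)=K(\bS)$. So it lifts naturally to connective K-theory. This lift orients $\lambda_n$ and defines $\lambda$. The last assertion follows because $\int$ is natural for the map $\det:K\to\pic$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:levels}]
\emph{Existence.} Suppose that $k$ is a $\Lambda$-algebra and that $\ell$ is $m$-admissible for $\Lambda$. Apply \eqref{eq:deloop} to the map $\det_\ell$ of Theorem \ref{thm:perf}, and restrict to $k$-algebras. The result is an additive determinant of level $\ell$. Together with Proposition \ref{prop:admissible} and Example \ref{ex:small}, this proves every existence statement.

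\emph{Necessity.} Let $\mathcal{E}$ be a determinant of level $\ell\neq0$, and let $p$ be a prime that is not invertible in $\pi_0k$. Choose a map from $k$ to an algebraically closed field $F$ of characteristic $p$. For any finite $m'\le m$, consider the map of $m'$-prestacks over $F$
\[
\textstyle\delta=\int\circ\,\mathcal{E}\circ\lambda:\Perf\to\Picgr .
\]
By Proposition \ref{prop:loops} its classical restriction is $\det^{\otimes\pm\ell}$. If $\mathcal{E}$ is additive, then $\delta$ is a map of $\Einf$-monoids.

Now apply Theorem \ref{thm:obstruction}. Parts (i) and (iii) give Theorem \ref{thm:levels}(ii). In particular $m$ is finite, which gives the necessity in Theorem \ref{thm:main}(iii). Part (ii) gives the necessity in Theorem \ref{thm:main}(i). The last assertion of Theorem \ref{thm:levels} holds because $2p-3=c(p-1)=1$ for $p=2$.
\end{proof}

\subsection{Application: central extensions of the loop group}\label{subsec:central}

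Let $\LG(R)$ be the automorphism group of $R((t))$ in $\Tate(\Perf(R))$. Thus $\B\LG$ is a full subprestack of $\Tate^{(1)}$, which equals $\Tateor{1}$ by Lemma \ref{lem:oriented}.

A \emph{graded central extension} of $\LG$ is a homomorphism of group prestacks $\LG\to\Picgr$, or equivalently a pointed map $\B\LG\to\B\Picgr$. As in \cite[\S4.4]{Hel}, the extension itself is the fiber of this homomorphism. On discrete rings, the restriction of $\sD^{(1)}$ to $\B\LG$, divided by its value at the base point, is the graded Tate extension. We say that a graded central extension has \emph{level $\ell$} if its classical restriction is the $\ell$th power of this one.

\begin{proof}[Proof of Theorem \ref{thm:central}]
A determinant of level $\ell$ for $n=1$, restricted to $\B\LG$ and divided by its value at the base point, is a graded central extension of level $\ell$. This proves the existence statements.

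Conversely, let $\mathcal{E}:\B\LG\to\B\Picgr$ have level $\ell\neq0$. Reindexing gives $\bS((t))^{\oplus p}\simeq\bS((t))$, so $\lambda$ carries $\BGL_p$ into $\Map(S^1,\B\LG)$. Hence $\delta=\int\circ\,\mathcal{E}\circ\lambda$ is defined on $\BGL_p$. Dividing by a constant does not change $\int$, so the classical restriction of $\delta$ is $\det^{\otimes\pm\ell}$. We conclude as before from parts (i) and (ii) of Theorem \ref{thm:obstruction}.
\end{proof}

\appendix

\section{The truncated logarithm}

For the spectrum of units, the following comparison is due to \cite[\S5]{MS} when $p=2$ and to \cite{HMS} in general. We include a proof because we need it as an equivalence of functors.

\begin{lem}\label{lem:log}
Let $t\ge1$, and let $X$ and $X'$ be functors from some category to $t$-connective $p$-local spectra. Suppose that $\Omega^\infty X$ and $\Omega^\infty X'$ are naturally equivalent as pointed spaces. Then $\tau_{<pt}X$ and $\tau_{<pt}X'$ are naturally equivalent as spectra.
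\end{lem}

\begin{proof}
We use the Goodwillie tower $\{P_s\}$ of the functor $\Sigma^\infty\Omega^\infty$; see \cite{AK}. It has $P_1(Y)=Y$, and the fiber of $P_s(Y)\to P_{s-1}(Y)$ is $(Y^{\otimes s})_{h\Sigma_s}$. For $t$-connective $Y$, the fiber of $\Sigma^\infty\Omega^\infty Y\to P_s(Y)$ is $(s+1)t$-connective.

Restrict to $t$-connective $p$-local spectra $Y$. Put $P=P_{p-1}$ and $\Phi=\Fib(P\to P_1)$. Then
\[
\tau_{<pt}\Sigma^\infty\Omega^\infty Y\simeq\tau_{<pt}P(Y).
\]

Choose an integer $g$ that generates $\bF_p^\times$. Multiplication by $g$ on $Y$ induces a natural endomorphism $\psi$ of each of these functors. For $s<p$, the homotopy groups of $(Y^{\otimes s})_{h\Sigma_s}$ are the coinvariants of those of $Y^{\otimes s}$, so $\psi$ acts on them by $g^s$. For $2\le s\le p-1$ the integer $g^s-g$ is prime to $p$. Hence $\psi-g$ is invertible on $\Phi$, while it is null on $P_1$. The boundary map $P_1\to\Sigma\Phi$ commutes with $\psi$, so it is null. We obtain a natural section $\rho:Y\to P(Y)$.

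We identify $\rho$ on homotopy groups. The stabilization map
\[
\pi_iY=\pi_i\Omega^\infty Y\to\pi_i\Sigma^\infty\Omega^\infty Y\to\pi_iP(Y)
\]
and $\pi_i\rho$ are both sections of $\pi_iP(Y)\to\pi_iY$. By naturality both land in the kernel of $\psi-g$. The projection to $\pi_iY$ is injective on that kernel, because $\psi-g$ is invertible on $\Phi$. So the two maps agree.

Now consider the natural composite
\[
\tau_{<pt}X\xrightarrow{\ \rho\ }\tau_{<pt}\Sigma^\infty\Omega^\infty X\simeq\tau_{<pt}\Sigma^\infty\Omega^\infty X'\to\tau_{<pt}X',
\]
whose last map is the counit. Stabilization followed by the counit is the identity on homotopy groups. So the composite induces the given isomorphism $\pi_iX\cong\pi_iX'$ for $i<pt$, and it is an equivalence.
\end{proof}

\end{document}
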